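\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the $a$-contraction]
{A short proof of the $a$-contraction for extremal shocks of systems of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kang and Vasseur that
extremal shocks are strongly relative entropy stable, and therefore contractive
up to a shift for a weighted relative entropy. Neither the shock nor the
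perturbation is assumed to be small, and vacuum is allowed. The dissipation is
estimated by locating its maximum on each Hugoniot curve. The shift is a
decreasing limit of solutions of Lipschitz differential equations. This
one-sided construction also removes one of the two jump conditions from the
contraction criterion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the contraction property, up to a shift, for
the $1$-shocks and $n$-shocks of an $n\times n$ system
\begin{equation}\label{main}
\partial_t u+\partial_x f(u)=0,\qquad u(0,x)=u_0(x),\qquad t>0,\ x\in\R,
\end{equation}
which has a strictly convex entropy $\eta$.

For a scalar law with convex flux, Leger \cite{Leger} proved that the $L^2$
distance from an entropy solution to a suitably shifted shock does not increase.
For systems, the relative entropy of Dafermos \cite{Dafermos} and DiPerna
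\cite{DiPerna} still gives the $L^2$ stability of extremal shocks up to a shift
\cite{LV}, but the contraction can fail, as it does for the Euler system
\cite{SV}. Vasseur \cite{V} recovered it by putting a weight $a$ on one side of
the shock. Kang and Vasseur then reduced the weighted contraction to conditions
on the states alone, called strong relative entropy stability, and verified
these conditions for extremal shocks \cite[Theorems 3.1 and 4.1]{KV}. Their
result is Theorem \ref{thm-ext} below. We do not discuss their results on
intermediate waves.

The proof in \cite{KV} has two parts. The first bounds the dissipation at a
jump. It uses a quantitative version of a lemma of DiPerna, a splitting of the
Hugoniot curve into three ranges, and separate expansions in $\sqrt a$ for the
other families and for jumps with the opposite orientation. The second part
builds the shift from the Filippov flows of a family of regularized velocities.
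Krupa \cite{Krupa} removed a number of these computations by using the Filippov
flow of one discontinuous velocity, based on the characteristic speed.

We simplify both parts. For the first, we use no quantitative estimate along the
Hugoniot curve. The relevant function increases and then decreases, and by the
implicit function theorem its maximum is at most quadratically small
(Lemma \ref{lem-max}). One comparison of speeds then treats all families and
both orientations together. For the second, we let the shift move at one of two
constant speeds $\pm M$ unless it is trapped, and we approximate it from the
right (Lemma \ref{lem-shift}). Such a shift does not follow a jump that repels
it, so these jumps disappear from the criterion (Theorem \ref{thm-crit}). The
only existence result needed is the Cauchy--Lipschitz theorem with measurable
dependence on time.

Several ingredients come from earlier work. The maximizing state is the
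\emph{maximal shock} of Golding, Krupa and Vasseur \cite{GKV}, who introduced it
for small shocks and weights close to $1$; see also Faile \cite{Faile}. Here it
is applied to a shock of any size, and only its Lipschitz dependence on the left
state is used. Formula \eqref{derivative} is the differential form of Lax's
dissipation formula, as used in \cite{DiPerna,LV}. The comparison speed
$\sigma_0$, the localization by a small weight, and the $\sqrt t$ bound on the
shift come from \cite{V}. Lemma \ref{lem-balance} is the standard trace
computation of \cite{LV}. A velocity that switches where the two weighted
entropies agree appears in \cite{Krupa,GKV}, and monotone approximation is the
classical way to select the largest solution of a scalar differential equation.
We prove everything that we use from these papers.

Section \ref{sec-prelim} fixes the framework. Section \ref{sec-crit} proves the
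contraction criterion, and Section \ref{sec-ext} verifies it for extremal
shocks.

\section{Preliminaries}\label{sec-prelim}

\subsection{General framework}
We keep the setting of \cite{KV}. The flux $f$, the entropy $\eta$ and the
entropy flux $q$ are $C^2$ on an open convex set $\V\subset\R^n$, with
$\nabla^2\eta>0$ and $\nabla q=\nabla\eta\,\nabla f$. The eigenvalues of
$\nabla f$ are then real, and the smallest one, $\lambda_1$, is continuous. To
include vacuum states, $f,\eta,q$ are extended to a convex set $\U$, with
$\V\subset\U\subset\overline\V$, on which $\eta$ is still convex.

The letter $K$ always denotes a compact subset of $\U$ on which $f,\eta,q$ are
continuous. It is the closure of the bounded set $\U_K$ of \cite{KV}, where
continuity is needed up to the boundary because these functions are evaluated at
traces.

By a \emph{solution} we mean a measurable map $u:[0,T)\times\R\to K$,
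$T\le\infty$, with $u(0)=u_0$ and the following two properties. First, it
satisfies \eqref{main} and $\partial_t\eta(u)+\partial_xq(u)\le0$ in the usual
weak form, which includes the initial datum. Second, along each Lipschitz curve
$h$, the essential one-sided limits
\[
u_\pm(t)=u(t,h(t)\pm)
\]
exist for a.e.\ $t$. The second property holds if
$u\in BV_{loc}((0,T)\times\R)$, since then $u(t,\cdot)\in BV_{loc}(\R)$ for
a.e.\ $t$. It also follows from the strong trace property of \cite{LV}.

An \emph{entropic discontinuity} is a triple $(u_-,u_+,\sigma)$ with
$u_-\ne u_+$ and
\begin{equation}\label{RH}
f(u_+)-f(u_-)=\sigma(u_+-u_-),\qquad
q(u_+)-q(u_-)\le\sigma\big(\eta(u_+)-\eta(u_-)\big).
\end{equation}

\subsection{Relative entropy}
For $u\in\U$, $v\in\V$ and $\sigma\in\R$, put
\begin{align*}
\eta(u|v)&=\eta(u)-\eta(v)-\nabla\eta(v)\cdot(u-v),\\
q(u,v)&=q(u)-q(v)-\nabla\eta(v)\cdot(f(u)-f(v)),\\
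Q_\sigma(u,v)&=q(u,v)-\sigma\,\eta(u|v).
\end{align*}
For $u\in\V$ we have
\begin{equation}\label{gradQ}
\nabla_uQ_\sigma(u,v)=(\nabla\eta(u)-\nabla\eta(v))(\nabla f(u)-\sigma I).
\end{equation}
By convexity, $\eta(u|v)>0$ for $u\ne v$. For fixed $v$, Taylor's formula near
$v$ and compactness away from $v$ give, for all $u\in K$,
\begin{equation}\label{quad}
\begin{gathered}
C_K^{-1}|u-v|^2\le\eta(u|v)\le C_K|u-v|^2,\\
|q(u,v)|\le C_K|u-v|^2,\qquad |f(u)-f(v)|\le C_K|u-v|.
\end{gathered}
\end{equation}

Let $u$ be a solution. Let $\T$ consist of $0$ and the Lebesgue points of
$t\mapsto u(t)\in L^1_{loc}$; it has full measure in $[0,T)$. The weak
formulation gives
\begin{equation}\label{weak}
\Big[\int_\R\chi\,\alpha(u)\,dx\Big]_s^t
\le\int_s^t\!\!\int_\R
\big(\alpha(u)\,\partial_\tau\chi+\beta(u)\,\partial_x\chi\big)\,dx\,d\tau
\end{equation}
for all $s<t$ in $\T$ and all compactly supported Lipschitz $\chi\ge0$ on
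$[s,t]\times\R$. Here $(\alpha,\beta)$ is $\pm(u_i,f_i)$ or $(\eta,q)$, and
hence, by linearity, it may also be $(\eta(\cdot|v),q(\cdot,v))$.

\subsection{The weighted pseudo-distance}
Fix an entropic discontinuity $(u_l,u_r,\sigma_{l,r})$ with $u_l,u_r\in\V$, and
a weight $a>0$. Let $\bar u(x)$ equal $u_l$ for $x<0$ and $u_r$ for $x>0$.
Define
\[
E_a(u,h)=\int_{-\infty}^h\eta(u|u_l)\,dx+a\int_h^\infty\eta(u|u_r)\,dx.
\]
Its evolution is governed by three functions:
\begin{gather*}
\phi(u)=a\,\eta(u|u_r)-\eta(u|u_l),\qquad \psi(u)=a\,q(u,u_r)-q(u,u_l),\\
D(u_-,u_+,\sigma)=a\,Q_\sigma(u_+,u_r)-Q_\sigma(u_-,u_l).
\end{gather*}
If \eqref{RH} holds, possibly with $u_-=u_+$, then
$Q_\sigma(u_+,v)\le Q_\sigma(u_-,v)$ for every $v\in\V$. Taking $v=u_r$ or
$v=u_l$ gives
\begin{equation}\label{one-state}
D(u_-,u_+,\sigma)\le\psi(w)-\sigma\phi(w)
\qquad\text{for both } w=u_-\text{ and } w=u_+.
\end{equation}

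\section{An entropy criterion for contraction}\label{sec-crit}

We recall the two definitions of \cite{KV} in this notation.

\begin{definition}
Consider the following conditions.
\begin{itemize}
\item[$(\cH1)$] $\psi\le0$ on $\Sigma_a=\{\phi=0\}$.
\item[$(\cH2)$] $D\le0$ for every entropic discontinuity with
$\phi(u_-)>0>\phi(u_+)$.
\item[$(\cH2^*)$] $D\le0$ for every entropic discontinuity with
$\phi(u_-)\phi(u_+)<0$.
\end{itemize}
The discontinuity $(u_l,u_r,\sigma_{l,r})$ is \emph{relative entropy stable}
($a$-RES) if $(\cH1)$ and $(\cH2)$ hold. It is \emph{strongly relative entropy
stable} ($a$-SRES) if $(\cH1)$ and $(\cH2^*)$ hold.
\end{definition}

\begin{definition}
The discontinuity $(u_l,u_r,\sigma_{l,r})$ satisfies \emph{$a$-contraction} if
for each $K$ there is a constant $C_K$ with the following property. Every
solution with values in $K$ and $E_a(u_0,0)<\infty$ admits a Lipschitz shift
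$h$, with $h(0)=0$ and $|\dot h|\le C_K$, such that
\begin{align}
E_a(u(t),h(t))&\le E_a(u(s),h(s))&&\text{for a.e. } 0<s<t<T,\label{cont}\\
|h(t)-\sigma_{l,r}t|&\le C_K\sqrt t\,\|u_0-\bar u\|_{L^2}
&&\text{for all } 0<t<T.\label{h-est}
\end{align}
\end{definition}

\begin{theorem}\label{thm-crit}
Assume that $(u_l,u_r,\sigma_{l,r})$ is $a$-RES, and that for each $K$ there is
$M>0$ such that
\begin{equation}\label{bound}
\psi\le M|\phi|\quad\text{on } K.
\end{equation}
Then $(u_l,u_r,\sigma_{l,r})$ satisfies $a$-contraction.
\end{theorem}

\begin{remark}
The bound \eqref{bound} is also used in the proof of \cite[Theorem 3.1]{KV}: it
says that the velocities $V_\eps=[\psi-\eps]_+/\phi$ of that proof are uniformly
bounded. It follows from $(\cH1)$ whenever $\Sigma_a\cap K\subset\V$. Indeed,
$\phi$ is convex or concave and takes both signs, so $\nabla\phi\neq0$ on
$\Sigma_a\cap\V$. Near such a point, take $\phi$ as a coordinate and apply the
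mean value theorem to $\psi$; then conclude by compactness. Thus, if
$\Sigma_a\subset\V$, the $a$-RES condition, which is necessary for
$a$-contraction by \cite[Theorem 3.2]{KV}, is also sufficient. For extremal
shocks we will check \eqref{bound} directly.
\end{remark}

\subsection{Construction of the shift}
Since $\partial_hE_a=-\phi(u(t,h))$, the shift should move to the right where
$\phi>0$ and to the left where $\phi<0$. The next lemma achieves this, and
prefers the right when both moves are possible.

\begin{lemma}\label{lem-shift}
For every solution $u$ and every $M>0$, there is a Lipschitz function $h$, with
$h(0)=0$ and $|\dot h|\le M$, such that for a.e.\ $t$
\[
\dot h=M\ \text{ if }\ \phi(u_+)>0,\qquad
\dot h=-M\ \text{ if }\ \phi(u_-)<0\ \text{ and }\ \phi(u_+)<0.
\]
\end{lemma}

\begin{proof}
Let $A_t$ be the essential support of $x\mapsto[\phi(u(t,x))]_+$, a closed set.
For $k\in\mathbb N$ put
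\[
V_k(t,x)=\max\{-M,\ M-k\dist(x,A_t)\},\qquad \dist(x,\emptyset)=\infty.
\]
This function is bounded by $M$ and $k$-Lipschitz in $x$. It is measurable in
$t$, because $\dist(x,A_t)<r$ if and only if
$\int_{x-r}^{x+r}[\phi(u(t,y))]_+\,dy>0$. Hence the problem
$\dot h_k=V_k(t,h_k)$, $h_k(0)=0$, has a unique Lipschitz solution. Since
$V_{k+1}\le V_k$, we have
$\frac{d}{dt}(h_{k+1}-h_k)_+\le k(h_{k+1}-h_k)_+$, and so $h_{k+1}\le h_k$.
Therefore $h_k$ decreases to an $M$-Lipschitz function $h$, and
$\dot h_k\to\dot h$ weakly-$*$ in $L^\infty$.

Fix a time $t$ at which all these equations hold and the traces along $h$ exist.
If $\phi(u_+)>0$, then $A_t$ contains an interval $[h(t),h(t)+\delta]$ with
$\delta>0$. As $h_k(t)$ approaches $h(t)$ \emph{from the right}, we get
$\dot h_k(t)=M$ for large $k$. If $\phi(u_-)$ and $\phi(u_+)$ are both negative,
then $\dist(h(t),A_t)>0$, and $\dot h_k(t)=-M$ for large $k$. On each of these
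two measurable sets of times, dominated convergence identifies the weak-$*$
limit $\dot h$ with the pointwise limit.
\end{proof}

\subsection{Proof of the criterion}

\begin{lemma}\label{lem-balance}
Let $u$ be a solution and $h$ any Lipschitz curve. Then $(u_-,u_+,\dot h)$
satisfies \eqref{RH} for a.e.\ $t$, and for $s<t$ in $\T$,
\[
E_a(u(t),h(t))\le E_a(u(s),h(s))+\int_s^tD(u_-,u_+,\dot h)\,d\tau.
\]
\end{lemma}

\begin{proof}
Write $y=x-h(\tau)$. Take $\chi=(1-|y|/\eps)_+$ in \eqref{weak} and let
$\eps\to0$. This gives
\[
0\le\int_s^t
\big[(\beta-\dot h\alpha)(u_-)-(\beta-\dot h\alpha)(u_+)\big]\,d\tau.
\]
Since $s<t$ are arbitrary in $\T$, the integrand is nonnegative a.e. For the
pairs $\pm(u_i,f_i)$ and $(\eta,q)$, this is \eqref{RH}.

By \eqref{quad}, there is $L>0$ with $|q(\cdot,v)|\le L\,\eta(\cdot|v)$ on $K$
for $v=u_l,u_r$. Put $\zeta=\min\{1,(R-|x|-L\tau)_+\}$, with $R$ so large that
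$\zeta=1$ near the curve for $\tau\le t$. Apply \eqref{weak} to the relative
entropy pair of $u_l$ with $\chi=\zeta\min\{1,(-y)_+/\eps\}$, and to $a$ times
that of $u_r$ with $\chi=\zeta\min\{1,y_+/\eps\}$. The terms containing
derivatives of $\zeta$ are nonpositive, because
$\partial_\tau\zeta=-L|\partial_x\zeta|$. As $\eps\to0$, the other terms on the
right tend to $-\int_s^tQ_{\dot h}(u_-,u_l)\,d\tau$ and
$a\int_s^tQ_{\dot h}(u_+,u_r)\,d\tau$. Add the two inequalities and let
$R\to\infty$, using monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
Take $M$ from \eqref{bound} and $h$ from Lemma \ref{lem-shift}.

\smallskip
\noindent\textbf{Step A} (Contraction).
Fix a time at which the conclusion of Lemma \ref{lem-shift} holds and
$(u_-,u_+,\dot h)$ satisfies \eqref{RH}. If $\phi(u_-)>0>\phi(u_+)$, then
$D\le0$ by $(\cH2)$. Otherwise, one of the traces $w$ satisfies
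\[
\dot h\,\phi(w)=M|\phi(w)|.
\]
Indeed, if $\phi$ vanishes at one of the traces, take that trace. If not, then
either $\phi(u_+)>0$ or both values are negative, and $w=u_+$ works by Lemma
\ref{lem-shift}. Now \eqref{one-state} and \eqref{bound} give
$D\le\psi(w)-M|\phi(w)|\le0$. By Lemma \ref{lem-balance}, \eqref{cont} holds for
all $s<t$ in $\T$, including $s=0$.

\smallskip
\noindent\textbf{Step B} (Size of the shift).
Put $\bar u_h(\tau,x)=\bar u(x-h(\tau))$ and $\delta=\|u_0-\bar u\|_{L^2}$. By
Step A and \eqref{quad},
\[
\|(u-\bar u_h)(\tau)\|_{L^2}+\|(f(u)-f(\bar u_h))(\tau)\|_{L^2}\le C_K\delta,
\qquad\tau\in\T.
\]
Fix $t>0$ in $\T$, and let $\chi(x)=\min\{1,(2-|x|/(Mt))_+\}$. This function
equals $1$ on $[-Mt,Mt]$, which contains $h([0,t])$. Test \eqref{main} with
$\chi$ and use $f(u_l)-f(u_r)=\sigma_{l,r}(u_l-u_r)$ to obtain
\[
(h(t)-\sigma_{l,r}t)(u_l-u_r)
=\int_0^t\!\!\int_\R\chi'\big(f(u)-f(\bar u_h)\big)\,dx\,d\tau
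-\Big[\int_\R\chi\,(u-\bar u_h)\,dx\Big]_0^t.
\]
The right side is bounded by
$C_K\delta\,(t\|\chi'\|_{L^2}+\|\chi\|_{L^2})\le C_K\delta\sqrt t$. This proves
\eqref{h-est} on $\T$, and for all $t$ by continuity.
\end{proof}

\section{The $a$-contraction of extremal shocks}\label{sec-ext}

\subsection{Hypotheses}
We say that the system satisfies $(\cH)$ at $u_l\in\V$ if the following holds on
some neighborhood $B\subset\V$ of $u_l$.
\begin{itemize}
\item[(a)] Each $u\in B$ has a $1$-Hugoniot curve $S_u(s)\in\V$ with speed
$\sigma_u(s)$, defined for $0\le s<s_u\le\infty$:
\[
f(S_u(s))-f(u)=\sigma_u(s)(S_u(s)-u),\qquad
S_u(0)=u,\qquad \sigma_u(0)=\lambda_1(u).
\]
The map $u\mapsto s_u$ is continuous, $S_u(s)$ and $\sigma_u(s)$ are $C^1$ in
$(s,u)$, and
\[
\sigma_u'(s)<0,\qquad \frac{d}{ds}\eta(u|S_u(s))>0\qquad\text{for } s>0.
\]
\item[(b)] An entropic discontinuity with $u_-\in B$ and
$\sigma<\lambda_1(u_-)$ is of the form $(u_-,S_{u_-}(s),\sigma_{u_-}(s))$.
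\item[(c)] An entropic discontinuity with $u_+\in B$ has
$\sigma\ge\lambda_1(u_+)$.
\end{itemize}
We say that the system satisfies $(\cH^*)$ at $u_r$ if the system with flux $-f$
satisfies $(\cH)$ at $u_r$. The curves in (a) are then the $n$-Hugoniot curves
$S^n_u$ of \eqref{main}, with speeds $\sigma^n_u=-\sigma_u$.

\begin{remark}
This is the part of the hypotheses of \cite[Section 4.1]{KV} that we need. Item
(a) is their assumption on the first family. In that paper every entropic
discontinuity belongs to one of the $n$ families, and those of the families
$i\ge2$ have speed at least $\lambda_1(u_-)$; this gives (b). Item (c) is the
Lax inequality displayed there for $i=1$, and applied to all families in Step C
of the proof of \cite[Theorem 4.1]{KV}. Items (b) and (c) are spelled out as
(H3) and (H2) in \cite{V}. The hypotheses hold for the isentropic and full Euler
systems of a polytropic gas \cite{LV,V}.
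\end{remark}

\subsection{A structural lemma}

\begin{lemma}\label{lem-max}
Assume {\rm(a)}, and let $u_r=S_{u_l}(s_0)$ with $s_0>0$. Then
$Q_{\lambda_1(u_l)}(u_l,u_r)<0$. Moreover, there is $C>0$ such that, for all $u$
near $u_l$,
\[
G_u(s):=Q_{\sigma_u(s)}(S_u(s),u_r)\le C|u-u_l|^2,\qquad 0\le s<s_u.
\]
\end{lemma}

\begin{proof}
Write $S=S_u(s)$ and $\sigma=\sigma_u(s)$. Differentiating the
Rankine--Hugoniot relation gives $(\nabla f(S)-\sigma I)S'=\sigma'(S-u)$. Hence,
by \eqref{gradQ},
\begin{equation}\label{derivative}
\begin{aligned}
G_u'(s)&=\sigma'\big[(\nabla\eta(S)-\nabla\eta(u_r))\cdot(S-u)
-\eta(S|u_r)\big]\\
&=\sigma'\big[\eta(u|S)-\eta(u|u_r)\big].
\end{aligned}
\end{equation}
The last bracket is $C^1$ in $(s,u)$, has positive $s$-derivative for $s>0$, and
vanishes at $(s_0,u_l)$. By the implicit function theorem, for $u$ near $u_l$ it
vanishes at a point $s^*(u)$, where $s^*$ is $C^1$ and $s^*(u_l)=s_0$. Since
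$\sigma'<0$, the function $G_u$ increases strictly up to $s^*(u)$ and decreases
afterwards. In particular,
\[
Q_{\lambda_1(u_l)}(u_l,u_r)=G_{u_l}(0)<G_{u_l}(s_0)=0.
\]
The map $u\mapsto S_u(s^*(u))$ is $C^1$ and sends $u_l$ to $u_r$, and the speed
$\sigma_u(s^*(u))$ is bounded near $u_l$. So \eqref{quad}, on a closed ball
around $u_r$, gives
\[
G_u(s)\le G_u(s^*(u))\le C'|S_u(s^*(u))-u_r|^2\le C|u-u_l|^2.\qedhere
\]
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm-ext}
Let \eqref{main} satisfy $(\cH)$ at $u_l$, and consider a $1$-shock with
$u_r=S_{u_l}(s_0)$, $\sigma_{l,r}=\sigma_{u_l}(s_0)$ and $s_0>0$. There is
$a_*\in(0,1)$ such that this shock is $a$-SRES and satisfies $a$-contraction for
every $0<a\le a_*$.

Let \eqref{main} satisfy $(\cH^*)$ at $u_r$, and consider an $n$-shock with
$u_l=S^n_{u_r}(s_0)$, $\sigma_{l,r}=\sigma^n_{u_r}(s_0)$ and $s_0>0$. There is
$a^*>1$ such that the same conclusions hold for every $a\ge a^*$.
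\end{theorem}

\begin{proof}
\textbf{Step A} (Choice of the weight).
Consider a $1$-shock. By Lemma \ref{lem-max} and continuity, we can fix
$\sigma_0<\lambda_1(u_l)$ with $Q_{\sigma_0}(u_l,u_r)<0$. By \eqref{gradQ}, the
function $Q_{\sigma_0}(\cdot,u_l)$ vanishes at $u_l$ together with its gradient,
and its Hessian there is $H(\nabla f(u_l)-\sigma_0I)$, where
$H=\nabla^2\eta(u_l)$. This matrix is symmetric, so $\nabla f(u_l)$ is
self-adjoint for the scalar product defined by $H$. The Hessian is therefore at
least $(\lambda_1(u_l)-\sigma_0)H>0$. Consequently we can shrink $B$ to an open
ball centered at $u_l$, with $\overline B\subset\V$, on which Lemma
\ref{lem-max} applies and
\begin{equation}\label{ball}
\lambda_1(u)>\sigma_0,\qquad Q_{\sigma_0}(u,u_r)\le0,\qquad
Q_{\sigma_0}(u,u_l)\ge c|u-u_l|^2
\end{equation}
for some $c>0$. Choose $a_*\in(0,1)$ so small that $a_*C\le c$ and
$a_*\eta(\cdot|u_r)<\eta(\cdot|u_l)$ on $\partial B$. This choice does not
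involve $K$.

Let $0<a\le a_*$. The function $\phi$ is the sum of $-(1-a)\eta$ and an affine
function, so it is concave on $\U$. It is positive at $u_l$ and negative on
$\partial B$. Hence
\begin{equation}\label{local}
\phi<0\quad\text{on }\U\setminus B.
\end{equation}

\smallskip
\noindent\textbf{Step B} (Proof of $(\cH1)$ and \eqref{bound}).
By \eqref{ball},
\begin{equation}\label{slope}
\psi-\sigma_0\phi=a\,Q_{\sigma_0}(\cdot,u_r)-Q_{\sigma_0}(\cdot,u_l)\le0
\quad\text{on } B.
\end{equation}
This gives $(\cH1)$, since $\Sigma_a\subset B$. It also gives
$\psi\le|\sigma_0||\phi|$ on $B$. On the compact set $K\setminus B$, the
quotient $\psi/|\phi|$ is continuous by \eqref{local}, hence bounded. So
\eqref{bound} holds.

\smallskip
\noindent\textbf{Step C} (Proof of $(\cH2^*)$).
Let $(u_-,u_+,\sigma)$ be an entropic discontinuity, and suppose that one of its
two states, $w$, has $\phi(w)\ge0$. Then $w\in B$ by \eqref{local}. If
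$\sigma\ge\sigma_0$, then \eqref{one-state} and \eqref{slope} give
\[
D\le\psi(w)-\sigma\phi(w)\le(\sigma_0-\sigma)\phi(w)\le0.
\]
If $\sigma<\sigma_0$, then $\sigma<\lambda_1(w)$. So $w=u_-$ by (c), and by (b)
we have $u_+=S_w(s)$ and $\sigma=\sigma_w(s)$ for some $s$. Since
$Q_\sigma(w,u_l)\ge Q_{\sigma_0}(w,u_l)$, Lemma \ref{lem-max} and \eqref{ball}
give
\[
D=a\,G_w(s)-Q_\sigma(w,u_l)\le(aC-c)|w-u_l|^2\le0.
\]
Thus the shock is $a$-SRES. It satisfies $a$-contraction by Step B and Theorem
\ref{thm-crit}.

\smallskip
\noindent\textbf{Step D} ($n$-shocks).
The reflection $x\mapsto-x$ replaces $(f,q)$ by $(-f,-q)$, and each entropic
discontinuity $(u_-,u_+,\sigma)$ by $(u_+,u_-,-\sigma)$. It turns the $n$-shock
into a $1$-shock of a system satisfying $(\cH)$. If we give this $1$-shock the
weight $1/a$, then $E_a,\phi,\psi,D$ become $E_a/a,\,-\phi/a,\,\psi/a,\,D/a$.
The conclusion follows with $a^*=1/a_*$, where $a_*$ is the threshold of the
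reflected shock.
\end{proof}

\begin{remark}
Hypothesis (c) serves only to exclude $w=u_+$ in Step C. This case does not
occur in $(\cH2)$, which is all that Theorem \ref{thm-crit} requires. Hence the
$a$-contraction holds under (a) and (b) alone.
\end{remark}

\end{document}
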